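\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\let\symdiff\triangle
\newcommand{\rt}{\operatorname{rt}}
\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}

\begin{document}

\title{Tight Bounds for Resetting Media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Eppstein and Falmagne showed that a medium with $n$ states and $\tau$ tokens has a reset sequence of length at most $\min(n-1,\tau^2/4)$. They left open the true dependence on $\tau$ and the complexity of finding a shortest reset sequence. We settle both problems: the worst-case length is $\Theta(\tau^2)$, and for every $\epsilon>0$ it is NP-hard to distinguish media that can be reset in $\tau$ steps from media that need more than $\tau^{2-\epsilon}$ steps. We also speed up their algorithm for listing the states of a black box medium by a factor of $\tau$, which is optimal.
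\end{abstract}

\section{Introduction}

A {\em medium}, as introduced by Falmagne~\cite{Fal} and developed in~\cite{FO,EFO}, is a finite automaton whose input symbols make elementary reversible changes to a combinatorial object, such as a permutation, an acyclic orientation, or a cell of a hyperplane arrangement. The symbols are called {\em tokens}, and strings of tokens are called {\em messages}.

We use the set-theoretic description of media. A family $\mathcal F$ of subsets of a finite set $X$ is {\em well-graded}~\cite{DF} if any two members $S$ and $Q$ are joined by a sequence of $|S\symdiff Q|$ single-element changes that stays within $\mathcal F$. The members of $\mathcal F$ are the {\em states}. Each $x\in X$ has two tokens, which are {\em reverses} of each other: one inserts $x$ and the other deletes it. A token whose result would lie outside $\mathcal F$ leaves the state as it is, and a token that does change a state is {\em effective} for it. If every element of $X$ lies in some but not all states, this defines a medium with $\tau=2|X|$ tokens and $n=|\mathcal F|$ states. Every medium is isomorphic to one of this form~\cite{FO,EF}.

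Our constructions are assembled from the following well-graded families.

\begin{description}
\item[Downward closed families.] These contain every subset of each of their members. Power sets are a special case.
\item[Paths and cycles.] The suffixes of a linearly ordered set form a path. The prefixes and suffixes together form an even cycle.
\item[Translates.] If $\mathcal F$ is well-graded, then so is $\{z\symdiff S\mid S\in\mathcal F\}$ for any fixed set $z$.
\item[Products.] Given well-graded families on disjoint ground sets, we may choose one member from each and take the union. We write the resulting states as tuples.
\end{description}

\section{New Results}

A {\em reset sequence} is a message that takes all states to the same state; see Volkov~\cite{Vol} for a survey of this notion for general automata. Let $\rt(\mathcal F)$ denote the length of a shortest reset sequence. Eppstein and Falmagne~\cite{EF} proved that $\rt(\mathcal F)\le n-1$, which is best possible as a function of $n$ alone. However, $n$ may be exponential in $\tau$. They observed that $\tau^2/4$ steps always suffice, and gave a six-state example for which $\tau/2$ steps do not. To our knowledge, no superlinear lower bound in terms of $\tau$ has been given since.

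Our first result closes this gap. We explicitly construct media with $\rt(\mathcal F)=\Omega(\tau^2)$ and only $2^{O(\log^4\tau)}$ states. With polynomially many states, we obtain $\rt(\mathcal F)>\tau^{2-\epsilon}$. It is classical that a word containing all permutations of its alphabet as subsequences has quadratic length~\cite{KK}, and we use a version of this fact for a small set of permutations. The difficulty is to force a reset sequence to contain them: it may end at any state, it may use both a token and its reverse, and it may exploit the many shortcuts that well-gradedness requires.

Second, Eppstein and Falmagne asked whether a shortest reset sequence of a medium can be found efficiently. For general automata this problem is NP-hard~\cite{Epp}, and Gawrychowski and Straszak~\cite{GS} showed that it is hard to approximate within $n^{1-\epsilon}$, but the automata in these reductions are not media. We show that for media it is NP-hard to approximate within $\tau^{1-\epsilon}$. We also show that the simple approximation ratio $\tau/2$ is optimal up to a constant factor, unless NP has quasipolynomial time algorithms. From~\cite{GS} we take the idea of making a reset sequence try many truth assignments, each satisfying only a few of the constraints produced by an amplified PCP.

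Finally, Eppstein and Falmagne list the states of a black box medium by reverse search, using $O(n\tau^2)$ calls to its transition function. We reduce this to $O(n\tau)$ calls in the same space, and prove a matching lower bound.

\section{Preliminaries}

We write $[k]=\{1,\ldots,k\}$. We first recall the elementary bounds.

\begin{lemma}[see~\cite{EF}]\label{basic}
Every medium satisfies $\tau/2\le\rt(\mathcal F)\le\tau^2/4$.
\end{lemma}

\begin{proof}
Each element distinguishes some two states, so one of its tokens must be used. For the upper bound, fix a state $Q$ and list the $\tau/2$ tokens that make an element agree with $Q$. This message fixes $Q$ and brings every other state closer to $Q$. Repeat it $\tau/2$ times.
\end{proof}

Say that $S$ can {\em step toward} $Q$ in $\mathcal F$ if $S\symdiff\{x\}\in\mathcal F$ for some $x\in S\symdiff Q$. In a well-graded family, every member can step toward every other. Conversely, by induction on $|S\symdiff Q|$, a family is well-graded if, of any two distinct members, at least one can step toward the other.

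We next define the permutations that we will use. Let $J$ and $q$ be positive integers, let $k=Jq$, and let $\Sigma=[J]\times[2q]$. We regard the letter $(h,p)$ as position $p$ of track $h$. Given offsets $o_1,\ldots,o_J\in[q]$ and a permutation $\psi$ of $[J]$, sort the $2k$ letters by increasing value of $p-o_h$, breaking ties by taking the tracks in the order $\psi(1),\ldots,\psi(J)$. We call the result a {\em schedule}. Every schedule lists each track in increasing order of position. We count schedules with multiplicity, so there are $q^JJ!$ of them.

\begin{lemma}\label{schedules}
The fraction of schedules that are subsequences of a given word of length $\lambda$ over $\Sigma$ is at most $15k^{1/J}\lambda/k^2$.
\end{lemma}

\begin{proof}
Call this fraction $f$. For $0\le r<q$, let {\em round} $r$ of a schedule be its $J$ consecutive letters with $p-o_h=r$. For fixed $r$, this round determines the offsets and $\psi$. In a random schedule it is therefore uniformly distributed over $q^JJ!$ different strings.

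Let $\ell=2\lambda/q$, and call a string of $J$ letters {\em quick} if it is a subsequence of some interval of at most $\ell$ letters of the given word. By choosing the first position and then the remaining ones, we see that there are at most $\lambda\ell^{J-1}/(J-1)!$ quick strings. If a schedule is a subsequence of the word, its $q$ rounds occupy disjoint intervals, so at least half of them are quick. Markov's inequality and the bound $J!\ge(J/e)^J$ give
$$f\le\frac{2\lambda\ell^{J-1}}{(J-1)!\,q^JJ!}
=\frac{k}{(J!)^2}\Bigl(\frac{2\lambda}{q^2}\Bigr)^J
\le k\Bigl(\frac{2e^2\lambda}{k^2}\Bigr)^J.$$
The result follows from $f\le f^{1/J}$ and $2e^2<15$.
\end{proof}

We will often {\em deal out} a list of labels to an equal or larger number of objects, by assigning the labels in cyclic order. If a fraction $f$ of the labels have some property, then at most a fraction $2f$ of the objects receive such a label.

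\section{Branching Media}

We now describe a way of placing many traps in a single medium. Take a complete $M$-ary tree of height $H$, whose nodes are strings over $\{0,\ldots,M-1\}$, and write $u[j]$ for the length-$j$ prefix of $u$. Let $X_1,\ldots,X_{H+1}$ be disjoint sets, called {\em levels}; the last level is also called the {\em register}. Suppose that we are given the following data.

\begin{itemize}
\item Each level $X_j$ has a well-graded family $\mathcal Z_j$ of subsets.
\item Each internal node $u$, of depth $j-1$, has a {\em center} $z_u\in\mathcal Z_j$. Each child $v$ of $u$ has a well-graded {\em arm} $\mathcal A_v$ with $z_u\in\mathcal A_v\subseteq\mathcal Z_j$. Whenever $S$ and $Q$ lie in the arms of different children of $u$, the sets $S\symdiff z_u$ and $Q\symdiff z_u$ are disjoint.
\item Each leaf $a$ has, for each $j\le H$, a well-graded {\em corridor} $\mathcal C_{a,j}\subseteq\mathcal A_{a[j]}$. It contains the center $z_{a[j-1]}$ and a designated {\em start} different from that center.
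\item Each leaf $a$ has well-graded families $\mathcal Y'_a\subseteq\mathcal Y_a\subseteq\mathcal Z_{H+1}$ with $\emptyset\in\mathcal Y_a$. We allow $\mathcal Y'_a$ to have no members.
\end{itemize}
We call the register {\em trivial} if $X_{H+1}=\emptyset$ and no $\mathcal Y'_a$ has any members.

The {\em address} of a tuple $S=(S_1,\ldots,S_{H+1})\in\prod_j\mathcal Z_j$ is the deepest node $u$ such that
$$S_j\in\mathcal A_{u[j]}\setminus\{z_{u[j-1]}\}\qquad\mbox{for all }1\le j\le|u|.$$
This node is unique, because sibling arms meet only in their center. For a leaf $a$, let
$$\mathcal G_a=\Bigl(\prod_{j\le H}\mathcal C_{a,j}\times\mathcal Y_a\Bigr)\cup\Bigl(\prod_{j\le H}\mathcal A_{a[j]}\times\mathcal Y'_a\Bigr).$$
The {\em branching family} $\mathcal F$ consists of the tuples $S$ whose address is an internal node $u$ with $S_{|u|+1}=z_u$, and the tuples $S$ whose address is a leaf $a$ with $S\in\mathcal G_a$.

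\begin{lemma}\label{wellgraded}
Every branching family is well-graded.
\end{lemma}

\begin{proof}
We begin with two observations. First, $\mathcal G_a\subseteq\mathcal F$. Indeed, a member of $\mathcal G_a$ either has address $a$, or has a first component $S_j$ equal to $z_{a[j-1]}$, in which case it belongs to $\mathcal F$ with address $a[j-1]$. Second, suppose that $S\in\mathcal F$ has an internal address $u$. For the same reason, we stay in $\mathcal F$ if we replace $S_j$ by any member of $\mathcal A_{u[j]}$, for $j\le|u|$. We also stay in $\mathcal F$ if we replace $S_j$ by any member of $\mathcal Z_j$, for $j>|u|+1$.

Now let $S\ne Q$ be members of $\mathcal F$, with addresses $u$ and $u'$.

If $u=u'$ is internal, then $S_j\ne Q_j$ for some $j\ne|u|+1$. We step from $S_j$ toward $Q_j$ within $\mathcal A_{u[j]}$ or $\mathcal Z_j$, as appropriate.

If $u=u'$ is a leaf, both products in the definition of $\mathcal G_u$ are well-graded. So we may assume that $S$ lies only in the first product and $Q$ lies in the second. Then $S_{H+1}\notin\mathcal Y'_u$ while $Q_{H+1}\in\mathcal Y'_u$, and we step from $S_{H+1}$ toward $Q_{H+1}$ within $\mathcal Y_u$.

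If $u\ne u'$, assume by symmetry that $u$ is not a prefix of $u'$. Let $j$ be least such that $u[j]$ is not a prefix of $u'$, and let $z=z_{u[j-1]}$. Then $S_j\ne z$, and $Q_j$ either equals $z$ or lies in the arm of a sibling of $u[j]$. Thus any step from $S_j$ toward $z$ is a step toward $Q_j$. We take this step within $\mathcal C_{u,j}$ if $u$ is a leaf and $S$ lies in the first product of $\mathcal G_u$, and within $\mathcal A_{u[j]}$ otherwise.

In each case, the two observations show that the step stays in $\mathcal F$.
\end{proof}

A message can be run in a single corridor, ignoring the tokens of the other levels. We say that $w$ {\em opens level $j$} for leaf $a$ if, when run in $\mathcal C_{a,j}$ from the start, it visits the center at some time. It {\em opens the register} for $a$ if, when run in $\mathcal Y_a$ from $\emptyset$, it visits $\mathcal Y'_a$ at some time, possibly time zero.

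\begin{lemma}\label{open}
A reset sequence for a branching family opens a level or the register for every leaf, with at most one exception.
\end{lemma}

\begin{proof}
Let $S\in\mathcal F$ have leaf address $a$, with $S_{H+1}\notin\mathcal Y'_a$. We claim that a token of level $j$ acts on $S_j$ exactly as it would in $\mathcal C_{a,j}$, or in $\mathcal Y_a$ if $j=H+1$. Any change allowed in those families is allowed in $\mathcal F$, since $\mathcal G_a\subseteq\mathcal F$.

Conversely, let $S'\in\mathcal F$ differ from $S$ in one element of $X_j$. If $j=H+1$, the address is unchanged, so $S'_{H+1}\in\mathcal Y_a$. If $j\le H$, let $z=z_{a[j-1]}$. We may assume that $S'_j\ne z$, since $z\in\mathcal C_{a,j}$. The address of $S'$ then passes through a child of $a[j-1]$. The nonempty sets $S_j\symdiff z$ and $S'_j\symdiff z$ differ in one element, so they intersect, and this child must be $a[j]$. The other components are unchanged, so $S'$ has address $a$. As $S'_{H+1}\notin\mathcal Y'_a$, we get $S'_j\in\mathcal C_{a,j}$, proving the claim.

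Consider the state formed by the starts of the corridors of $a$ and an empty register. If $w$ opens nothing for $a$, then by the claim this state keeps address $a$ throughout $w$. Two such leaves would give two different final states.
\end{proof}

\section{Long Reset Sequences}

We give two constructions, both with trivial register. In each, a corridor can be traversed only in the order given by a schedule, and leaves that share an arm are given many different schedules. In each, the height is at least two and every element lies in some but not all states, so Lemma~\ref{wellgraded} yields a medium with $\tau=2\sum_j|X_j|$.

The {\em first construction} has polynomial size. Fix $J\ge2$ and $H\ge J^2+2$. For $M\ge J!$, let $q=M^J$, $k=Jq$, and $\Sigma=[J]\times[2q]$. Each level $X_j$, $j\le H$, is a copy of $\{0,\ldots,M-1\}\times\Sigma$. We call $\{i\}\times\Sigma$ {\em side} $i$ of the level, and we call each of its $J$ tracks a {\em row}.

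All centers are empty. The arm $\mathcal A_{ui}$ consists of the subsets of side $i$ that meet each row in a suffix, so it is a product of paths. The family $\mathcal Z_j$ is the union of these $M$ arms; it is well-graded because they are joined at $\emptyset$ and use disjoint elements. For each $j$ and $i$, we deal out the $q^JJ!\le M^{J^2+1}$ schedules to the $M^{H-1}$ leaves whose $j$th digit is $i$. The corridor $\mathcal C_{a,j}$ consists of the suffixes of the schedule dealt to $a$, taken within side $i$. Its start is the whole side.

\begin{lemma}\label{first}
In the first construction, a message of length at most $k^2/90$ opens a level for at most half of the leaves.
\end{lemma}

\begin{proof}
Let $w_{j,i}$ be the word over $\Sigma$ recording the deletion tokens of $w$ on side $i$ of level $j$. To open level $j$ for a leaf whose $j$th digit is $i$, this word must contain the leaf's schedule as a subsequence. By Lemma~\ref{schedules} and the inequality $k^{1/J}=J^{1/J}M\le 3M/2$, the fraction of leaves for which some level is opened is at most
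$$\sum_{j,i}\frac1M\cdot2\cdot\frac{15k^{1/J}|w_{j,i}|}{k^2}\le\frac{45|w|}{k^2}.$$
This is at most $1/2$.
\end{proof}

\begin{theorem}\label{poly}
For every $\epsilon>0$ there are arbitrarily large media with $n=\tau^{O(1)}$ states and $\rt(\mathcal F)>\tau^{2-\epsilon}$.
\end{theorem}

\begin{proof}
Fix $J>2/\epsilon$ and let $M$ grow. Then $\tau=4HMk=\Theta(M^{J+1})$ and $n\le(M(2q+1)^J)^H$. By Lemmas~\ref{open} and~\ref{first}, $\rt(\mathcal F)>k^2/90=\Omega(\tau^{2-2/(J+1)})$.
\end{proof}

The loss in the exponent comes from dividing each level among many short arms. To avoid it, we use a binary tree and let the levels shrink geometrically. The small levels must then be protected in another way. We give the nodes at each depth different centers, which act as passwords, in such a way that one token can complete a password for only one node.

In the {\em second construction}, let $K=2^g$, $M=2$, and $H=2g+2g^2$, for an integer $g\ge1$. For $j\le H$, let $J_j$ be the least positive integer $J$ with $J2^J\ge K2^{-j/2}$. Put $q_j=2^{J_j}$, $k_j=J_jq_j$, and $\Sigma_j=[J_j]\times[2q_j]$. Then
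\begin{equation}\label{sizes}
K2^{-j/2}\le k_j\le4K2^{-j/2}+2,\qquad k_j^{1/J_j}<3,\qquad J_j\le g,
\end{equation}
and $J_j=1$ for $j>2g$.

Level $X_j$ is a copy of $\{0,1\}\times\Sigma_j\times[j]$. We group its elements $(i,(h,p),b)$ in three ways. Fixing $i$ gives a {\em side}. Fixing $i$ and the letter $(h,p)$ gives a {\em block} of $j$ elements. Fixing $i$, $h$, and $b$ gives a {\em row} of $2q_j$ elements, ordered by $p$. Let $\mathcal Z_j$ consist of the sets that meet every row in a prefix or a suffix. This is a product of cycles.

For a node $u$ of depth $j-1$, the center $z_u$ contains $(i,\sigma,b)$ exactly when the $b$th bit of the string $ui$ is $1$. Thus every block on side $i$ of $z_u$ spells the name of the child $ui$. The arm $\mathcal A_{ui}$ consists of the sets $z_u\symdiff D$, where $D$ is a subset of side $i$ meeting each row in a suffix. This is a translate of a product of paths. It lies in $\mathcal Z_j$ because each row is either contained in $z_u$ or disjoint from it.

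For each node $ui$ of depth $j\le2g$, we deal out the schedules of $\Sigma_j$ to the leaves below it. There are at most $2^{2g^2}$ schedules and at least that many leaves. For $j>2g$ all schedules of $\Sigma_j$ coincide, and we give this schedule to every leaf. Suppose that a leaf $a$ below $ui$ receives the schedule $\sigma_1\ldots\sigma_{2k_j}$, and let $B_r$ be the block on side $i$ with letter $\sigma_r$. We define
$$\mathcal C_{a,j}=\{z_u\symdiff D\mid D=E\cup B_{r+1}\cup\cdots\cup B_{2k_j},\ E\subseteq B_r,\ 1\le r\le2k_j\}.$$
The start is the member for which $D$ is the whole side. This corridor is a chain of hypercubes on disjoint elements, joined at opposite corners, so it is well-graded. It lies in $\mathcal A_{ui}$ because a schedule lists each track in order.

Given a message $w$, we distribute its tokens among the nodes of the tree as follows. Consider a token of $w$ acting on a block of level $j$ with letter $\sigma$. For each of the $j$ elements of this block, look at the latest token for that element, up to and including the current one. Write $1$ if it is an insertion, and $0$ if it is a deletion or does not exist. The resulting $j$ bits name a node $v$, and we append $\sigma$ to a word $w_v$. These words depend only on $w$, and $\sum_v|w_v|\le|w|$.

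\begin{lemma}\label{password}
If $w$ opens level $j$ for leaf $a$, then the schedule of $\mathcal C_{a,j}$ is a subsequence of $w_{a[j]}$.
\end{lemma}

\begin{proof}
Run $w$ in the corridor, writing the current set as $z_u\symdiff D$ with $u=a[j-1]$. Let $\theta_r$ be the first time at which $D\cap B_r=\emptyset$. The token at this time acts on $B_r$. Since $D$ can miss an element of $B_{r+1}$ only when it misses all of $B_r$, we have $\theta_1<\theta_2<\cdots<\theta_{2k_j}$.

Let $x\in B_r$. It lies in $D$ initially but not at time $\theta_r$, so there is a latest token for $x$ at or before time $\theta_r$. Suppose that this is the token that would put $x$ into $D$. As $x\notin D$ afterwards, the token was ineffective and $x\notin D$ just before it. At that moment $D\cap B_r$ was not all of $B_r$, and it was nonempty by the choice of $\theta_r$. But then every change within $B_r$ stays in the corridor, so the token was effective, a contradiction.

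Hence, for every $x\in B_r$, the latest token is the one that makes $x$ agree with $z_u$. The bits written at time $\theta_r$ therefore spell $a[j]$, and $\sigma_r$ is appended to $w_{a[j]}$.
\end{proof}

\begin{lemma}\label{second}
In the second construction, a message of length at most $K^2/180$ opens a level for at most half of the leaves.
\end{lemma}

\begin{proof}
Let $v$ have depth $j$. By Lemmas~\ref{schedules} and~\ref{password} and by (\ref{sizes}), level $j$ is opened for at most a fraction $2\cdot15\cdot3|w_v|/k_j^2$ of the leaves below $v$. These form a fraction $2^{-j}$ of all leaves, and $2^jk_j^2\ge K^2$. Summing over $v$ bounds the total fraction by $90|w|/K^2\le1/2$.
\end{proof}

\begin{theorem}\label{main}
There is a constant $c>0$ such that, for every sufficiently large even $\tau$, some medium with $\tau$ tokens and $2^{O(\log^4\tau)}$ states has no reset sequence shorter than $c\tau^2$. Consequently, the maximum of $\rt(\mathcal F)$ over media with $\tau$ tokens is $\Theta(\tau^2)$.
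\end{theorem}

\begin{proof}
By Lemmas~\ref{open} and~\ref{second}, the second construction has $\rt(\mathcal F)>K^2/180$. By (\ref{sizes}), its number of elements is at least $K$ and equals
$$\sum_{j\le H}4jk_j\le16K\sum_{j\ge1}j2^{-j/2}+O(H^2)=O(K).$$
The first $2g$ levels have $O(g^3)$ rows, each with at most $4K$ possible values. The other levels have $O(g^4)$ rows, each with eight possible values. Hence $n=2^{O(g^4)}$.

Given $\tau$, choose the largest $g$ for which there are at most $\tau/2$ elements; then $K=\Theta(\tau)$. To obtain exactly $\tau$ tokens, take the product with a path on new elements. This multiplies $n$ by at most $\tau$ and does not shorten reset sequences. The matching upper bound is Lemma~\ref{basic}.
\end{proof}

\section{Shortest Reset Sequences}

In this section a medium is given by its table of transitions. We use the register to add a shortcut to our constructions, which is available when a given formula is satisfiable.

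We need two known results. H{\aa}stad's theorem~\cite{Has} implies that it is NP-hard to distinguish satisfiable 3-CNF formulas from {\em bad} ones, in which every assignment satisfies at most $9/10$ of the clauses. Alon~\cite{Alo} showed that, for fixed even $\Delta\ge4$ and all sufficiently large $\mu$, one can construct in polynomial time a $\Delta$-regular graph on $\mu$ vertices whose nontrivial eigenvalues have absolute value at most $2\sqrt{\Delta-1}+1$. We fix $\Delta$ so that this is at most $\Delta/20$.

The next lemma is the standard amplification by expander walks~\cite{AKS}, also used in~\cite{GS}. We give each step of the walk its own variables, so that the satisfying assignments form well-graded families.

\begin{lemma}\label{tests}
Given a 3-CNF formula $\varphi$ and an integer $L\ge|\varphi|$, we can construct in time $L^{O(1)}$ a set $R$ of $O(|\varphi|\log L)$ elements and a list of {\em tests} $(V,\mathcal Y')$. In each test, $V$ is a subset of $R$ of size $O(\log L)$, and $\mathcal Y'\subseteq2^V$ is well-graded. The sets $V$ cover $R$. Say that $\alpha\subseteq R$ passes a test if $\alpha\cap V\in\mathcal Y'$. If $\varphi$ is satisfiable, some $\alpha$ passes all tests. If $\varphi$ is bad, every $\alpha$ passes at most a fraction $1/(8L+8)$ of them.
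\end{lemma}

\begin{proof}
Identify the $\mu$ clauses with the vertices of the graph above, first replicating all clauses if $\mu$ is too small. Let $\ell=O(\log L)$ satisfy $(19/20)^{\ell-1}\le1/(8L+8)$. Let $R$ consist of $\ell$ disjoint copies of the variables occurring in $\varphi$, and identify assignments with their sets of true variables.

Each walk $c_1,\ldots,c_\ell$ gives one test, so there are $\mu\Delta^{\ell-1}=L^{O(1)}$ tests. Its set $V$ contains the variables of $c_r$ in copy $r$, for every $r$. Its family $\mathcal Y'$ consists of the assignments to $V$ that satisfy all these clauses. The satisfying assignments of one clause form a power set with at most one member removed, which is a translate of a downward closed family. So $\mathcal Y'$ is a product of well-graded families.

If $\varphi$ is satisfiable, use a satisfying assignment in every copy. If $\varphi$ is bad, fix $\alpha$, and let $P_r$ be the coordinate projection onto the clauses satisfied by copy $r$ of $\alpha$. The transition matrix $W$ of the random walk is the matrix with all entries $1/\mu$, plus a matrix of operator norm at most $1/20$. Hence $\|P_{r+1}WP_r\|\le9/10+1/20$. The fraction of tests passed is
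$\mu^{-1}\mathbf1^{\top}P_\ell WP_{\ell-1}\cdots WP_1\mathbf1\le(19/20)^{\ell-1}$.
\end{proof}

\begin{theorem}\label{hard}
For every $\epsilon>0$, it is NP-hard to distinguish media with $\rt(\mathcal F)\le\tau$ from media with $\rt(\mathcal F)>\tau^{2-\epsilon}$. For some constant $c>0$, it is NP-hard under quasipolynomial time reductions to distinguish $\rt(\mathcal F)\le\tau$ from $\rt(\mathcal F)>c\tau^2$.
\end{theorem}

\begin{proof}
We may assume that the given formula $\varphi$ is large. For the first statement, use the first construction with a fixed $J>2/\epsilon$, with $M=|\varphi|$, and with $L=\lfloor k^2/90\rfloor$. Lemma~\ref{tests} gives $M^{O(J)}$ tests, so we can choose the constant $H$ to provide at least as many leaves as tests. For the second statement, use the second construction, with $K$ the least power of two above $|\varphi|^2$ and $L=\lfloor K^2/180\rfloor$. Its $2^{2g+2g^2}$ leaves again outnumber the tests.

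In both cases, let $X_{H+1}=R$ and deal out the tests to the leaves. If leaf $a$ receives $(V,\mathcal Y')$, put $\mathcal Y_a=2^V$ and $\mathcal Y'_a=\mathcal Y'$. Let $\mathcal Z_{H+1}$ be the union of the families $\mathcal Y_a$, which is downward closed and has $L^{O(1)}$ members. By Lemma~\ref{wellgraded} we obtain a medium, which we can list by going through $\prod_j\mathcal Z_j$. In the first case this takes polynomial time, $\tau=\Theta(M^{J+1})$, and $L>\tau^{2-\epsilon}$. In the second it takes time $2^{O(\log^4|\varphi|)}$, $\tau=\Theta(K)$, and $L=\Omega(\tau^2)$.

Suppose that $\varphi$ is bad, and let $|w|\le L$. When run from $\emptyset$ in the full power set of $R$, the message visits at most $L+1$ sets $\alpha$. When run in $2^V$, it visits the corresponding sets $\alpha\cap V$. It therefore opens the register for at most a fraction $2(L+1)/(8L+8)=1/4$ of the leaves. By Lemma~\ref{first} or~\ref{second}, it opens another level for at most half of them. At least two leaves remain, so $\rt(\mathcal F)>L$ by Lemma~\ref{open}.

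Suppose instead that $\alpha$ passes all tests. We reset the medium in three phases.

First, for each element of $R$, apply the token that makes it agree with $\alpha$. This changes no address. Afterwards, every state with a leaf address $a$ has its register in $\mathcal Y'_a$. Indeed, if its other components all lie in their corridors, then its register moves freely in $2^V$ and ends at $\alpha\cap V$. If they do not, its register lies in $\mathcal Y'_a$ throughout.

Every state with a nonroot address $u$ can now move its first component freely within $\mathcal A_{u[1]}$. In the second phase, go through each row of level $1$ in increasing order, applying the tokens that make its elements agree with the center $z$ of the root. The first component differs from $z$ in a suffix of each row, so it ends at $z$.

The states with first component $z$ form the product $\{z\}\times\mathcal Z_2\times\cdots\times\mathcal Z_{H+1}$. In the third phase, apply the deletions of each row of levels $2,\ldots,H$ in increasing order and then in decreasing order. This empties any suffix or prefix. Then apply the deletions of $R$, which empty the register. All states have now reached $(z,\emptyset,\ldots,\emptyset)$. We used at most two tokens per element, so $\rt(\mathcal F)\le\tau$.
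\end{proof}

The sequence of Lemma~\ref{basic} is within a factor $\tau/2$ of the shortest. Theorem~\ref{hard} shows that there is little room to improve on it.

\begin{corollary}
Unless $\mathrm P=\mathrm{NP}$, no polynomial time algorithm approximates the shortest reset sequence of a medium within a factor $\tau^{1-\epsilon}$, for any $\epsilon>0$. Unless NP has quasipolynomial time algorithms, none achieves a factor $o(\tau)$.
\end{corollary}

\section{Black Box Media}

A {\em black box medium}~\cite{EF} is specified by a list of tokens, one state, and a procedure that applies a token to a state. States have opaque representations of size $s$ that can be compared for equality. We let $T$ bound the time for a call or a comparison. Eppstein and Falmagne list all states in time $O(n\tau^2T)$ and space $O(s+\tau)$, spending most of this time on testing whether a transition belongs to their search tree. These tests can be avoided by partitioning the remaining states, as in Lawler's enumeration scheme~\cite{Law}.

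\begin{theorem}
The states of a black box medium can be listed in time $O(n\tau T)$ and space $O(s+\tau)$. If $4\mid\tau$ and $\tau/2<n\le2^{\tau/4}$, every deterministic listing algorithm makes at least $n\tau/8$ calls on some medium with these parameters.
\end{theorem}

\begin{proof}
We maintain a current state $S$ and a set of {\em frozen} elements, initially empty, each represented by its pair of tokens. A {\em visit} outputs $S$ and then scans the list of tokens. Whenever it finds an unfrozen token that is effective for $S$, it freezes the token's element, applies the token, makes a recursive visit, and returns to $S$ by the reverse token. At the end of the scan, it unfreezes the elements that it froze.

We claim that a visit outputs, once each, the states that agree with $S$ on the elements frozen when it begins. Let $x_1,\ldots,x_r$ be the elements that it freezes, in order. By induction on the number of unfrozen elements, its $i$th recursive visit outputs those of the required states that agree with $S$ on $x_1,\ldots,x_{i-1}$ and differ from it on $x_i$. Every required state $Q\ne S$ is of this form for exactly one $i$, because $S$ can step toward $Q$. This proves the claim.

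There are $n$ visits, each accounting for $O(\tau)$ calls. We find the reverse of a token by trying all tokens the first time it is needed, and we store the answer. This takes $O(\tau^2)=O(n\tau)$ calls in total, since $\tau/2\le n-1$. The recursion has depth at most $\tau/2$, and the frozen elements are kept on one shared stack. Thus we store only $O(\tau)$ words and a constant number of states.

For the lower bound, let $d=\tau/4$. Take a downward closed family of $n-d$ sets on $d$ elements, including all singletons. For each of $d$ new elements $y$, add one set $S_y\cup\{y\}$, where $S_y$ is in the original family. The result is well-graded for every choice of the sets $S_y$. An adversary may therefore declare the insertion of $y$ ineffective until it is tried on the last of the $n-d$ original states. Finding all states then takes at least $d(n-d)\ge n\tau/8$ calls.
\end{proof}

\section{Conclusions}

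We have determined, up to a constant factor, the worst-case length of a shortest reset sequence as a function of the number of tokens, and we have shown that this length is essentially as hard to approximate as it could be. We have not determined the leading constant, and the one given by our proof is very small.

The joint dependence on $n$ and $\tau$ is also not completely settled. The bound $\min(n-1,\tau^2/4)$ has the right order when $n=O(\tau)$, and by Theorem~\ref{main} it has the right order once $2^{C\log^4\tau}$ states are allowed, for a suitable constant $C$. Can polynomially many states force length $\Omega(\tau^2)$, or is the loss in Theorem~\ref{poly} necessary? At the other end of the range, does every medium with $n/\tau\to\infty$ have a reset sequence of length $o(n)$?

\end{document}
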